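\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Cohomology and quantization of non-degenerate Poisson vertex algebras}
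\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the variational Poisson cohomology of an arbitrary non-degenerate Hamiltonian operator near a generic point, and we prove that the corresponding Poisson vertex algebra can be quantized there. For positively graded algebras of differential polynomials with non-degenerate constant term, both results are global. As an application, we determine in all degrees the bounded vertex algebra cohomology of every universal $W$-algebra at generic level.
\end{abstract}

\section{Introduction}

A Poisson vertex algebra (PVA) is a commutative differential algebra with a $\lambda$-bracket that makes it a Lie conformal algebra and obeys the Leibniz rule. On an algebra of differential functions $\V$ in $\ell$ variables, such a bracket is given by a Hamiltonian operator, an $\ell\times\ell$ matrix $H$ of differential operators \cite{BDSK09}. One calls $H$ \emph{non-degenerate} if its Dieudonn\'e determinant is non-zero. This includes all non-zero scalar operators and all operators with invertible leading coefficient.

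In \cite{DSK09,DHK} the variational complex was identified with a Lie conformal algebra complex. It was given a Cartan calculus and described as the reduction by $\partial$ of a Lie algebra complex. The variational Poisson complex of $H$ is also a reduction by $\partial$. Its cohomology $H^n_{\PV}(\V)$ describes the Casimir functionals for $n=0$, the obstructions to the Lenard--Magri scheme for $n=1$, and the deformations of $H$ for $n=2$.

This cohomology has been computed for brackets of hydrodynamic type \cite{Ge,DMS}, for quasiconstant operators with invertible leading coefficient \cite{DSK13}, for the free, affine and Virasoro PVAs \cite{BDSK20}, and for arc spaces of symplectic varieties \cite{BN}. It was expressed as Lie conformal algebroid cohomology in \cite{DSLV}. For general classical and quantum $W$-algebras the cohomology was shown to be finite-dimensional in each degree \cite{BDSK20,BDSK21}. First order deformations of several examples were found in \cite{KQ}.

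A second basic question is whether a PVA is the classical limit of a family of vertex algebras \cite{BD,T,Li}. Butson and Nair \cite{BN} set up an obstruction theory for it, with obstructions in the third cohomology. Since this group is usually non-zero, existence does not follow.

The purpose of this paper is to answer both questions for non-degenerate operators of any size and order. Near a generic point we attach to $H$ a Lie algebra $\g$ of dimension $\deg\det H$, with a non-degenerate invariant form and a skew derivation $T$. If functions may depend on $x$, we prove that
\begin{equation}\label{i1}
H^n_{\PV}(\V)\simeq H^{n+1}(\g).
\end{equation}
In the translation invariant case we prove that
\begin{equation}\label{i2}
H^n_{\PV}(\V)\simeq \Coker\big(T|_{H^n(\g)}\big)\oplus\Ker\big(T|_{H^{n+1}(\g)}\big).
\end{equation}
We then show that \emph{every non-degenerate PVA can be quantized near a generic point}. Some locality is necessary, because of the global obstruction to chiral differential operators \cite{GMS}. For positively graded algebras of differential polynomials with $H|_{u=0}$ non-degenerate, no localization is needed in either result.

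Combining the two results, we obtain, for every simple $\g$, every nilpotent $f\in\g$, and all $k$ outside a countable set,
\begin{equation}\label{i3}
H^n_{\ch,\mathrm b}\big(W^k(\g,f),W^k(\g,f)\big)\simeq H^n(\g)\oplus H^{n+1}(\g).
\end{equation}
The left side is the bounded vertex algebra cohomology of \cite{BDSK21}. We do not determine the exceptional levels.

In Section \ref{s2} we recall the variational Poisson complex and the condition of ellipticity, which holds generically for non-degenerate operators. This condition, and the Lie algebra of finite rank that it produces, go back to Beilinson and Drinfeld \cite[\S\S2.5--2.6]{BD}. In Section \ref{s3} we construct $\g$ and express $H$ through it. In Section \ref{s4} we prove \eqref{i1} and \eqref{i2} (Theorem \ref{coh}).

In Section \ref{s5} we construct the quantization (Theorems \ref{quant} and \ref{main}). It is the commutant of a $\beta\gamma$-system in a completed vertex algebra. This follows the decoupling of free fields of Goddard and Schwimmer \cite{GS} and Losev's construction of finite $W$-algebras \cite{Lo}. In Section \ref{s6} we show that a classical $W$-algebra has only one quantization (Theorem \ref{unique}), and we prove \eqref{i3} (Theorem \ref{wcoh}).

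The ground field is $\C$. Lie algebra cohomology has trivial coefficients unless others are shown.

\section{The variational Poisson complex}\label{s2}

\subsection{Hamiltonian operators}

We use three kinds of algebras of differential functions $\V$ in the variables $u_1,\dots,u_\ell$.
\begin{enumerate}
\item[(A)] $\V$ consists of the germs, at a fixed base point, of holomorphic functions of $x$ and of finitely many $u_i^{(n)}$.
\item[(B)] The same, without the variable $x$.
\item[(C)] $\V=\C[u_i^{(n)}]$, where $u_i^{(n)}$ has weight $\Delta_i+n$ and $\Delta_i>0$. The base point is the origin.
\end{enumerate}
In each case $\partial$ is the total derivative. Let $\F\subset\V$ be the functions independent of all $u_i^{(n)}$, so that $\F=\C$ in cases (B) and (C). For $\beta=(i,n)$, let $u^\beta$ be $u_i^{(n)}$ minus its value at the base point. By the Poincar\'e lemma, the de Rham complex of $\V$ in the variables $u^\beta$ has cohomology $\F$.

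For a column $f$ of elements of $\V$, let $D_f=\big(\sum_n\frac{\partial f_a}{\partial u_i^{(n)}}\partial^n\big)_{a,i}$ be its Fr\'echet derivative. A skewadjoint $\ell\times\ell$ matrix $H$ over $\V[\partial]$ defines a $\lambda$-bracket: $\{f_\lambda g\}$ is the symbol of $D_gHD_f^*$. It is \emph{Hamiltonian} if this bracket satisfies the Jacobi identity. In case (C) we always assume that $H_{ij}$ has weight $\Delta_i+\Delta_j-w_0$ for some $w_0$, where $\partial$ has weight $1$.

Let $\Theta=\V[\theta_i^{(n)}]=\bigoplus_k\Theta^k$, where the $\theta_i$ are odd differential variables of degree $1$. In case (C) they have weight $w_0-\Delta_i$. We write $\tint$ for the class modulo total derivatives, and put $P=\frac12\tint\theta\cdot H\theta$. Let $Q$ be the $\F$-linear odd evolutionary vector field given by
\begin{equation}\label{Q}
Qu=\frac{\delta P}{\delta\theta}=H\theta,\qquad Q\theta=\frac{\delta P}{\delta u}.
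\end{equation}
Then $Q^2=0$, and the \emph{variational Poisson complex} is $C_{\PV}(\V)=(\Theta/\partial\Theta,Q)$ \cite{Ge,DSK13}. Looking at the highest derivative that occurs, one sees that the kernel of $\partial$ on $\Theta$ is $\C$.

More generally, for a PVA module $M$ the complex $C_{\PV}(\V,M)$ is the quotient of $\Theta\otimes_\V M$ by the image of $\partial$. Here $Qm=\sum\theta_i^{(n)}\otimes m_{i,n}$ if ${u_i}_\lambda m=\sum\lambda^nm_{i,n}$.

\subsection{Elliptic operators}

Put $y=H\theta$ and $y^\beta=Qu^\beta=\partial^ny_i$.

\begin{definition}
The operator $H$ is \emph{elliptic of rank $r$} over $\V$ if the $y^\beta$, together with $r<\infty$ further elements $c^1,\dots,c^r$, form a basis of the $\V$-module $\Theta^1$. In case (C) we require the $c^a$ to be homogeneous.
\end{definition}

\begin{lemma}\label{ell}
\begin{enumerate}
\item[(a)] If $H$ has order $N$ and invertible leading coefficient, it is elliptic of rank $N\ell$.
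\item[(b)] If $H$ is non-degenerate, it is elliptic of rank $\deg\det H$ over $\V[1/f]$ for some $f\ne0$. In cases {\rm(A)} and {\rm(B)} it is therefore elliptic on a dense open subset of a neighborhood of the base point.
\item[(c)] In case {\rm(C)}, if $H|_{u=0}$ is non-degenerate, then $H$ is elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the $\theta_i^{(n)}$ with $n<N$.

For (b), let $\K$ be the field of fractions of $\V$. The ring $\K[\partial]$ is Euclidean. Hence $H=EH'$, where $E$ is invertible over $\K[\partial]$ and $H'$ is triangular with monic diagonal entries of orders $d_i$. Invert a common denominator of $E^{\pm1}$ and $H'$. Then the $\partial^n(H'\theta)_i$ and the $y^\beta$ are bases of the same module, and the $\theta_i^{(n)}$ with $n<d_i$ complete them to a basis of $\Theta^1$.

For (c), the same argument over $\C[\partial]$ shows that at $u=0$ the $y^\beta$ are independent and span a subspace of finite codimension. Complete them to a homogeneous basis and apply the graded Nakayama lemma.
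\end{proof}

\section{The quadratic Lie algebra of an elliptic operator}\label{s3}

\subsection{The Lie bracket}

The first part of the next proof is the local triviality of transitive Lie algebroids \cite{Ma}, written with Cartan's formula.

\begin{lemma}\label{frame}
Let $H$ be elliptic of rank $r$. There are an $r$-dimensional Lie algebra $\g$, a derivation $T$ of $\g$, and elements $c\in\Theta^1\otimes\g$ and $A\in\V\otimes\g$ with the following properties. The $y^\beta$ and the components of $c$ form a basis of $\Theta^1$, and
\begin{equation}\label{brst}
Qc=-\tfrac12[c,c],\qquad QA=\nabla c,\qquad\text{where }\ \nabla=\partial+\ad A+T.
\end{equation}
In case {\rm(A)} one can take $T=0$. In case {\rm(C)} one can take all components homogeneous.
\end{lemma}

\begin{proof}
Start with any $c^a$ as in the definition. For a set $\Sigma$ of indices, let $\Theta_\Sigma$ consist of the elements that, written in the generators $u^\beta,y^\beta,c^a$, involve only $\beta\in\Sigma$. For some finite $\Sigma$ all $Qc^a$ lie in $\Theta_\Sigma$, which is then $Q$-stable. We show how to remove one index $\beta$ from $\Sigma$.

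Let $\iota=\partial/\partial y^\beta$ and $L=[\iota,Q]$. Then $L$ commutes with $\iota$ and $Q$, kills every $y^\gamma$, and acts on $\V$ as $\partial/\partial u^\beta$. There is a unique $\tilde c^a\in\Theta^1_\Sigma$ with $L\tilde c^a=0$ and $\tilde c^a\equiv c^a$ modulo $u^\beta$. In cases (A) and (B) this is a finite system of linear ordinary differential equations with parameters. In case (C), $L$ lowers weights, and $\tilde c^a=\sum_k(-u^\beta)^kL^kc^a/k!$ is a finite sum.

By Nakayama's lemma the $\tilde c^a$ can replace the $c^a$. The function $\iota\tilde c^a$ is killed by $L$ and vanishes at $u^\beta=0$, so it is zero. Thus $\iota=\partial/\partial y^\beta$ and $L=\partial/\partial u^\beta$ in the new generators. Both kill $Q\tilde c^a$, so the index $\beta$ has been removed.

We may therefore assume that $\Sigma$ is empty. Then $Qc=-\frac12[c,c]$ for a bracket with structure constants in $\F$, and $Q^2=0$ is the Jacobi identity.

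Write $\partial c=Mc+b$, where $M$ is a matrix over $\V$ and $b$ is linear in the $y^\beta$. Let $[\,,]'$ be the bracket with differentiated structure constants. The components of $Q\partial c=\partial Qc$ of degree $2$, $1$ and $0$ in the $y^\beta$ are
\[
Qb=0,\qquad (QM)c=-[b,c],\qquad M[c,c]=[c,c]'+2[Mc,c].
\]
Now $(\V[y^\beta],Q)$ is the de Rham complex of $\V$. So the first equation gives $b=QA$ for some $A$. The second then gives $M=-\ad A-T$ for a matrix $T$ over $\F$. The third becomes $[c,c]'+T[c,c]=2[Tc,c]$.

If $\F=\C$, this says that $T$ is a derivation. In case (A), replace $c$ by $\gamma c$, where $\gamma\in GL_r(\F)$ solves $\gamma'=\gamma T$. This makes $T=0$, and then the structure constants do not depend on $x$.
\end{proof}

\begin{remark}
The Chevalley--Eilenberg complex of $\g$ is the quotient of $\Theta$ by the $y^\beta$ and the ideal of the base point. So $\g$ depends only on $H$ and that point. As a vector space it consists of the formal solutions of $H\theta=0$ along the given jet of $u$.
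\end{remark}

\subsection{The invariant form}

We find the invariant form by descent of a $2$-form, as is done for boundary symplectic forms in gauge theory \cite{CMR}.

Let $\E=\Theta[\delta u_i^{(n)},\delta\theta_i^{(n)}]$ be the de Rham algebra of $\Theta$ over $\F$. Its differential $\delta$ is odd, so $\delta u$ is odd and $\delta\theta$ is even. Extend $\partial$ and $Q$ by requiring $\partial\delta=\delta\partial$ and $Q\delta=-\delta Q$. Let $\E^{p,k}$ be the space of $p$-forms of total degree $k$ in $\theta$ and $\delta\theta$. Then $\E^{0,\bullet}=\Theta$, and $\partial$ is injective on $\E^{p,\bullet}$ for $p>0$.

\begin{lemma}\label{basic}
We have $H^k(\E^{p,\bullet},Q)=\F\otimes H^{k-p}(\g,S^p\g^*)$, and $\partial$ acts on this space as $\partial\otimes1+1\otimes T$.
\end{lemma}

\begin{proof}
By \eqref{brst}, $Q\delta c=[\delta c,c]$. Hence $(\E,Q)$ is the tensor product of three complexes: the de Rham complex $\V[y^\beta]$, the Koszul complex $\C[\delta u^\beta,\delta y^\beta]$, and the Lie algebra complex $\C[c,\delta c]=C^\bullet(\g,S\g^*)$. This gives the first claim.

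Let $\pi$ be the quasi-isomorphism setting $u^\beta,y^\beta,\delta u^\beta,\delta y^\beta$ to zero. By \eqref{brst},
\[
\pi\partial c=-(\ad\pi A+T)c,\qquad \pi\partial\delta c=-(\ad\pi A+T)\delta c.
\]
The second claim follows, since inner derivations act trivially on Lie algebra cohomology.
\end{proof}

Write $c=B\theta$, where $B$ is a matrix differential operator. Given a bilinear form $\kappa$ on $\g$, define $D_A^*$ by $\tint D_A^*\eta\cdot v=\tint\kappa(\eta,D_Av)$.

\begin{proposition}\label{form}
There are a non-degenerate invariant symmetric form $\kappa$ on $\g$, for which $T$ is skew, and an element $\alpha\in\V^\ell$, such that
\begin{equation}\label{key}
SH+D_A^*B=1,\qquad \nabla B=D_AH,\qquad\text{where }\ S=D_\alpha^*-D_\alpha.
\end{equation}
\end{proposition}

\begin{proof}
The second identity is $QA=\nabla c$. For the first, apply Lemma \ref{basic} to the long exact sequence of
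\[
0\to\E^{p,\bullet}\xrightarrow{\ \partial\ }\E^{p,\bullet}\to\E^{p,\bullet}/\partial\E^{p,\bullet}\to0.
\]
For $p=3$ it shows that $Q$ is injective on $\E^{3,0}/\partial\E^{3,0}$. For $p=2$ it shows that the connecting map identifies $H^1(\E^{2,\bullet}/\partial\E^{2,\bullet})$ with the space of constant invariant symmetric forms $\kappa$ for which $T$ is skew. For such a form,
\begin{align*}
Q\kappa(\delta c,\delta A)
&=\kappa([\delta c,c],\delta A)-\kappa\big(\delta c,\ \partial\delta c+[\delta A,c]+[A,\delta c]+T\delta c\big)\\
&=-\tfrac12\partial\kappa(\delta c,\delta c).
\end{align*}
Indeed, the two terms containing $\delta A$ cancel by invariance, and the last two vanish because $\delta c$ is even. So every class in this $H^1$ is represented by some $\tint\kappa(\delta c,\delta A)$.

By \eqref{Q}, $\delta P=\tint(\delta u\cdot Q\theta+\delta\theta\cdot Qu)$. Hence $Q\tint\delta\theta\cdot\delta u=-\delta^2P=0$. It follows that
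\begin{equation}\label{two}
\tint\delta\theta\cdot\delta u=\tint\kappa(\delta c,\delta A)+Q\tint\omega
\end{equation}
for some such $\kappa$ and some $\omega\in\E^{2,0}$.

Applying $\delta$ gives $Q\tint\delta\omega=0$, so $\tint\delta\omega=0$. The variational complex is exact in positive degrees, by the Poincar\'e lemma and the long exact sequence for $\partial$. Thus $\tint\omega=\tint\delta\alpha\cdot\delta u$ for some $\alpha\in\V^\ell$. Modulo the differential ideal generated by $\theta$, equation \eqref{two} now reads
\[
\tint\delta\theta\cdot\delta u=\tint\big((D_A^*B+D_\alpha^*H-D_\alpha H)\delta\theta\big)\cdot\delta u.
\]
This is the first identity in \eqref{key}.

It remains to show that $\kappa$ is non-degenerate. Work in the quotient of $\Theta^1$ by the span of the $y^\beta$, which is free of rank $r$. There $\theta=D_A^*c$, and $\partial\kappa(c,a)=\kappa(c,[A,a]+Ta)$ for $a\in\g$. So this quotient is spanned over $\V$ by the elements $\kappa(c,a)$, and $\kappa$ has rank $r$.
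\end{proof}

\subsection{Presentations}

\begin{definition}
A \emph{presentation} of a Hamiltonian operator $H$ consists of a finite-dimensional Lie algebra $\g$, a non-degenerate invariant symmetric form $\kappa$, a skew derivation $T$ (zero in case (A)), and elements $A\in\V\otimes\g$ and $\alpha\in\V^\ell$, such that the skewadjoint operator
\begin{equation}\label{Gamma}
\Gamma=\begin{pmatrix}S&D_A^*\\-D_A&\nabla\end{pmatrix}
\end{equation}
is invertible over $\V[\partial]$ and $H$ is the upper left block of $\Gamma^{-1}$. In case (C) we also require that, in some basis of $\g$, each entry $\Gamma_{\mu\nu}$ is homogeneous of weight $w'_\mu-w_\nu$ for some numbers $w'_\mu,w_\nu$.
\end{definition}

\begin{proposition}\label{pres}
Every elliptic operator has a presentation. Conversely, given a presentation of $H$, let $B$ be the lower left block of $\Gamma^{-1}$ and put $c=B\theta$. Then the $y^\beta$ and the components of $c$ form a basis of $\Theta^1$, and \eqref{brst} holds.
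\end{proposition}

\begin{proof}
In both directions we have \eqref{key}, which says that $\Gamma\binom HB=\binom10$.

Let $\mathcal M$ be the left $\V[\partial]$-module with generators $\mathbf y_i,\mathbf c^a$ and relations $\nabla\mathbf c=D_A\mathbf y$. Since $\nabla$ is monic of order one, the relations are independent, and $\mathcal M$ has the $\V$-basis $\partial^n\mathbf y_i,\mathbf c^a$. By \eqref{key}, the assignment $\mathbf y\mapsto y$, $\mathbf c\mapsto c$ defines a map $\mathcal M\to\Theta^1$ sending $S\mathbf y+D_A^*\mathbf c$ to $\theta$.

This map is bijective if and only if the $y^\beta,c^a$ form a basis. It is also bijective if and only if the components of $S\mathbf y+D_A^*\mathbf c$ freely generate $\mathcal M$, that is, if and only if $\Gamma$ is invertible. This proves the first assertion and the claim about the basis. In case (C) all our constructions respect weights.

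In the converse direction, $QA=D_Ay=\nabla c$. Applying $Q$ gives $\nabla(Qc+\frac12[c,c])=0$. The operator $\nabla$ is injective on $\Theta^2\otimes\g$, as one sees from the highest derivative of $\theta$. This proves \eqref{brst}.
\end{proof}

\begin{remark}
A presentation gives $H^{-1}=S+D_A^*\nabla^{-1}D_A$. For abelian $\g$ and $T=0$ this is a weakly non-local symplectic structure in the sense of \cite{MN}.
\end{remark}

\section{Variational Poisson cohomology}\label{s4}

\begin{theorem}\label{coh}
Let $H$ be an elliptic Hamiltonian operator, let $\g$ and $T$ come from any presentation of $H$, and let $n\ge0$. In case {\rm(A)}, $H^n_{\PV}(\V)\simeq H^{n+1}(\g)$. In cases {\rm(B)} and {\rm(C)} there is an exact sequence
\[
0\to\Coker\big(T|_{H^n(\g)}\big)\to H^n_{\PV}(\V)\to\Ker\big(T|_{H^{n+1}(\g)}\big)\to0.
\]
In all cases the class of $P$ maps to the class of $-\frac1{12}\kappa([c,c],c)$ in $H^3(\g)$.
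\end{theorem}

\begin{proof}
Apply Lemma \ref{basic} with $p=0$ to the long exact sequence of
\begin{equation}\label{ses}
0\to\Theta/\C\xrightarrow{\ \partial\ }\Theta\to C_{\PV}(\V)\to0.
\end{equation}
In case (A), $\partial$ is surjective on $\F$ with kernel $\C$. In the other cases $\F=\C$. This gives the cohomology.

Since $\theta=D_A^*c+Sy$, we have $P=\frac12\tint\kappa(c,QA)-Q\tint\alpha\cdot y$. Also $\kappa([c,c],Dc)=0$ for every skew derivation $D$. Therefore
\[
\tfrac12Q\kappa(c,QA)=-\tfrac14\kappa([c,c],\nabla c)=-\tfrac1{12}\partial\kappa([c,c],c),
\]
which is the last claim.
\end{proof}

\begin{example}
If $H$ is quasiconstant of order $N$ with invertible leading coefficient, then $Q\theta=0$ and $\g$ is abelian. In case (A) we get $\dim H^n_{\PV}=\binom{N\ell}{n+1}$, in agreement with the main result of \cite{DSK13}. By Lemma \ref{ell}(a), the same number is an upper bound for arbitrary coefficients. In particular, the theorem covers the non-degenerate homogeneous Dubrovin--Novikov brackets of every order (see \cite{CC} for these brackets).
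\end{example}

\begin{corollary}\label{ss}
If $\g$ is semisimple, then $H^1_{\PV}(\V)=0$. If $\g$ is simple, then $H^2_{\PV}(\V)$ is one-dimensional and spanned by $P$.
\end{corollary}

\begin{proof}
For semisimple $\g$ we have $H^1(\g)=H^2(\g)=0$, and $T$ is inner. For simple $\g$ the class of $\kappa([c,c],c)$ spans $H^3(\g)$.
\end{proof}

So for semisimple $\g$ the Lenard--Magri scheme is unobstructed. If $K$ is compatible with $H$ and $K\frac{\delta h_n}{\delta u}=H\frac{\delta h_{n+1}}{\delta u}$ holds for $n=0$, then this recursion can be solved for all $n$, by the argument recalled in the introduction of \cite{DSK13}.

For polynomial coefficients without a grading, the equations in Lemma \ref{frame} need not have polynomial solutions. We still get finiteness.

\begin{proposition}
If $H$ is elliptic over $\V=\C[u_i^{(n)}][1/f]$, then $\bigoplus_nH^n_{\PV}(\V)$ is finite-dimensional.
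\end{proposition}

\begin{proof}
Choose a finite $\Sigma$ as in Lemma \ref{frame}, containing the variables of $f$. The inclusion $\Theta_\Sigma\subset\Theta$ is a quasi-isomorphism. Filter $\Theta_\Sigma$ by the degree in the $y^\beta$. The first page of the spectral sequence is a finite sum of de Rham complexes of coherent sheaves with integrable connection on the smooth affine variety $\{f\ne0\}\subset\C^\Sigma$. Such connections are holonomic, so their de Rham cohomology is finite-dimensional \cite[Ch.~3]{HTT}. Now use \eqref{ses}.
\end{proof}

\section{Quantization}\label{s5}

\begin{definition}
A \emph{quantization} of a PVA $\V$ is a topologically free $\C[[\hbar]]$-module $Z$, with compatible $\hbar$-linear vertex algebra structures on all $Z/\hbar^mZ$, such that the $\lambda$-bracket is divisible by $\hbar$ and $Z/\hbar Z$, with the bracket $\hbar^{-1}[\cdot_\lambda\cdot]$, is the PVA $\V$. Modules over $Z$ and their classical limits are defined in the same way.
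\end{definition}

\subsection{Split presentations}

We write $\Gamma$ in an orthonormal basis of $\g$. A presentation is \emph{split} if $G\Gamma G^*$ is a matrix of complex numbers for some $G$ invertible over $\V[\partial]$. The next lemma is a form of Harder's theorem (cf.\ \cite{Dj}).

\begin{lemma}\label{harder}
Let $\K$ be a differential field, and let $\Gamma$ be skewadjoint and invertible over $\K[\partial]$. Then $G\Gamma G^*$ is the standard symplectic matrix for some $G$ invertible over $\K[\partial]$.
\end{lemma}

\begin{proof}
Consider the form $\langle v,w\rangle=v^*\Gamma w$ on the right module $\Lambda=\K[\partial]^n$, where $n>0$. Suppose that it has no non-zero isotropic vector. Then it has none over the skew field of fractions $\K(\partial)$ either.

A non-zero skewadjoint scalar operator has odd order. Choose $v_1\in\Lambda\setminus\{0\}$ with $d_1=\ord\langle v_1,v_1\rangle\ge1$ minimal. Then $v_1$ is primitive, so it is part of a basis. Write $w\in\Lambda\setminus v_1\K[\partial]$ as $\bar w+v_1a$, with $\bar w\perp v_1$ and $a\in\K(\partial)$. Changing $w$ modulo $v_1\K[\partial]$, we may assume that $\ord a<0$. The identity
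\[
\langle w,w\rangle=\langle\bar w,\bar w\rangle+a^*\langle v_1,v_1\rangle a
\]
then gives $\ord\langle\bar w,\bar w\rangle\ge d_1$.

So we can repeat the argument with the projection of $\Lambda$ to $v_1^\perp$. We obtain a basis of $\Lambda$ whose orthogonalization has squares of orders $1\le d_1\le\dots\le d_n$. Hence the Dieudonn\'e determinant of $\Gamma$ has degree $\sum d_i>0$. This contradicts the invertibility of $\Gamma$.

Thus there is an isotropic $v\ne0$, which we may take primitive. Since $\Gamma$ is invertible, $\langle v,w\rangle=1$ for some $w\in\Lambda$. Replacing $w$ by $w+\frac12v\langle w,w\rangle$ makes it isotropic. The orthogonal complement of $v$ and $w$ is free and its form is invertible. We conclude by induction on $n$.
\end{proof}

\begin{lemma}\label{split}
In cases {\rm(A)} and {\rm(B)}, a presentation is split at all points of a dense open subset of a neighborhood of the base point. In case {\rm(C)} every presentation is split.
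\end{lemma}

\begin{proof}
For the first claim, apply Lemma \ref{harder} to the field of fractions of $\V$, and remove the zeros of a common denominator of $G^{\pm1}$.

In case (C), $\Gamma_0=\Gamma|_{u=0}$ is invertible over $\C[\partial]$. Write $\Gamma=\Gamma_0(1+N)$. In a homogeneous basis, a non-zero entry $N_{\mu\nu}$ has weight $w_\mu-w_\nu$, and this is positive because $N$ vanishes at $u=0$. So $N$ is nilpotent. Skewadjointness gives $N^*\Gamma_0=\Gamma_0N$. Hence $\Gamma=R^*\Gamma_0R$ with $R=(1+N)^{1/2}$. Now apply Lemma \ref{harder} to $\Gamma_0$, with $\K=\C$.
\end{proof}

\subsection{The ambient vertex algebra}

Fix a presentation of $H$. Let $\U_0=\V[p_i^{(n)},J_a^{(n)}]$, where $J_a=\kappa(J,a)$ is linear in $a\in\g$. Make it a PVA whose non-zero brackets of generators are
\begin{equation}\label{amb}
\{{p_i}_\lambda f\}=\sum_n\lambda^n\frac{\partial f}{\partial u_i^{(n)}},\qquad
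\{{J_a}_\lambda J_b\}=J_{[a,b]}+\lambda\kappa(a,b)+\kappa(Ta,b),
\end{equation}
for $f\in\V$. Let $\chi$ be the column $(p-\alpha,\ J-A)$. Let $\mathcal I$ be the differential ideal that it generates, so that $\U_0/\mathcal I=\V$. In the variables $u,\chi$, the Hamiltonian operator of $\U_0$ is, modulo $\mathcal I$,
\begin{equation}\label{dirac}
\begin{pmatrix}0&1&0\\-1&S&D_A^*\\0&-D_A&\nabla\end{pmatrix}.
\end{equation}
So $\Gamma$ is the matrix of brackets of the constraints $\chi$, and $H$ is their Dirac reduction.

The PVA $\U_0$ is the classical limit of $\U=\mathcal D\otimes V_\hbar(\g)$, a vertex algebra over $\C[\hbar]$ whose generators have the brackets \eqref{amb} multiplied by $\hbar$. Here $V_\hbar(\g)$ is the universal enveloping vertex algebra of the second bracket. The factor $\mathcal D$ is the $\beta\gamma$-system, localized as in \cite{MSV}. Its space is $\V[p_i^{(n)}][\hbar]$, and it is generated by the fields
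\[
p_i(z)=e^{z\partial}p_i+\hbar\sum_n\frac{n!}{z^{n+1}}\frac{\partial}{\partial u_i^{(n)}},\qquad
f(z)=\sum_I\frac1{I!}\Big(e^{z\partial}\frac{\partial^{|I|}f}{\partial u^I}\Big)\nu(z)^I.
\]
Here $I$ runs over multi-indices, and $\nu_i^{(n)}(z)=-\hbar\,\partial_z^n\sum_m m!\,z^{-m-1}\partial/\partial p_i^{(m)}$. The sum over $I$ is finite on each vector. By the chain rule these fields are translation covariant and have the required commutators, so the existence theorem \cite{K} applies.

For Section \ref{s6} we also carry a module along. Let $(U,\rho)$ be the trivial module $\C$ or, if $\g$ is simple and $T=0$, any $\g$-module. Let $\N$ be the tensor product of $\mathcal D$ with the $V_\hbar(\g)$-module induced from $U$, where $J_{a(0)}$ acts on $U$ by $\hbar\rho(a)$ and $J_{a(n)}$ acts by zero for $n>0$. For $U=\C$ this is $\U$.

Let $F^m\N$ be the span of the vectors
\[
\hbar^ja^1_{(n_1)}\cdots a^s_{(n_s)}w,\qquad w\in U,\quad n_i\in\mathbb Z,
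\]
where each $a^i$ lies in $\V$ or is a component of $\chi$, and $2j$ plus the number of factors $\chi$ is at least $m$.

\begin{lemma}\label{pbw}
We have $F^m\N=\bigoplus_{2j+|I|\ge m}\hbar^j\chi^I(\V\otimes U)$, where $\chi^I$ runs over ordered monomials in the negative modes of $\chi$. Moreover $(F^m\U)_{(n)}F^k\N\subset F^{m+k}\N$ for all $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
The commutator of two of the modes above is $\hbar$ times a combination of such modes. Since $\hbar$ counts twice, reordering produces only shorter words in the same $F^m$. Move the non-negative modes to the right, where they give $0$ or a vector in $\hbar U$. Place the negative modes of $\V$ next to them. Induction on the length shows that the stated vectors span. The sum is direct because it is direct modulo $\hbar$ and $\N$ has no torsion.

The last claim follows by induction from the formula expressing the modes of $a_{(m)}b$ through products of modes of $a$ and $b$.
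\end{proof}

Let $\hat\U$ and $\hat\N$ be the completions with respect to $F$. Each $\hat\U/F^m$ is a vertex algebra, with module $\hat\N/F^m$, and $\hat\N/F^1=\V\otimes U$. Non-negative products are divisible by $\hbar$. Hence $\{\cdot_\lambda\cdot\}=\hbar^{-1}[\cdot_\lambda\cdot]$ maps $F^m\times F^k$ to $F^{m+k-2}$.

When $U\ne\C$ we define $\partial$ on the second factor of $\hat\N$ by the Sugawara operator
\[
\frac1{\hbar(1+h^\vee\hbar)}\sum_a\sum_{n\ge0}J_{a(-n-1)}J_{a(n)}.
\]
Here $a$ runs over an orthonormal basis, and $2h^\vee$ is the Casimir eigenvalue on $\g$. The resulting translation operator preserves $F$ and induces $\partial+\rho(A)$ on $\V\otimes U$.

\subsection{Decoupling the constraints}

\begin{lemma}\label{bg}
Suppose that the presentation is split. There are $\xi^1,\dots,\xi^{\ell+r}\in F^1\hat\U$ such that the $\partial^n\xi^\mu$ form a $\V$-basis of $F^1/F^2$ and
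$[\xi^\mu{}_\lambda\,\xi^\nu]=\hbar\,\varepsilon^{\mu\nu}$,
where $\varepsilon$ is an invertible skewsymmetric matrix of complex numbers.
\end{lemma}

\begin{proof}
Start with lifts $\xi$ of $G\chi$. They satisfy the condition on the basis, and by \eqref{dirac},
\[
\{\xi^\mu{}_\lambda\,\xi^\nu\}=\varepsilon^{\mu\nu}+e^{\mu\nu}(\lambda),\qquad e\in F^m,
\]
with $m=1$. We pass from $m$ to $m+1$.

By Lemma \ref{pbw}, $\operatorname{gr}_F\U$ is the polynomial space $\V[\hbar][\xi^{\nu(n)}]$. In it the classes of the $\xi^\mu$ generate a $\beta\gamma$-system commuting with $\V$. So $\partial$ acts as the usual derivation, and $\{\xi^\mu{}_\lambda\,\cdot\}$ induces $\sum_{\nu,n}\varepsilon^{\mu\nu}\lambda^n\partial/\partial\xi^{\nu(n)}$.

This makes $\operatorname{gr}_F\U$ a module over the abelian Lie conformal algebra $R=\bigoplus\C[\partial]\xi^\mu$, acting by derivations of the polynomial product. The complex $C^\bullet(R,\operatorname{gr}_F\U)$ is the variational complex in the variables $\xi$ \cite{DSK09,DHK}. By skewsymmetry, the class of $e$ modulo $F^{m+1}$ is a $2$-cochain. By the Jacobi identity it is closed.

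Apply Cartan's formula to the Euler vector field in the variables $\xi$. Its Lie derivative acts by $j+2$ on $2$-cochains with values of degree $j$ in $\xi$. Hence $e$ is exact: there are $\eta^\mu\in F^{m+1}$ with
\[
e^{\mu\nu}(\lambda)\equiv\{\xi^\mu{}_\lambda\,\eta^\nu\}+\{\eta^\mu{}_\lambda\,\xi^\nu\}\pmod{F^{m+1}}.
\]
Since $\{\eta^\mu{}_\lambda\,\eta^\nu\}\in F^{2m}\subset F^{m+1}$, the elements $\xi-\eta$ have error in $F^{m+1}$. The corrections converge.
\end{proof}

\begin{theorem}\label{quant}
Suppose that $H$ has a split presentation.
\begin{enumerate}
\item[(a)] The commutant $Z$ of the $\xi^\mu$ in $\hat\U$ is a quantization of $\V$.
\item[(b)] If $\g$ is simple and $T=0$, there is a linear functor $U\mapsto M(U)$ from $\g$-modules to topologically free $Z$-modules, with $M(\C)=Z$. The classical limit of $M(U)$ is $\V\otimes U$, naturally in $U$. On $\Theta\otimes U$ it gives the differential $Q+\rho(c)$ and the translation operator $\partial+\rho(A)$.
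\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=M(U)\subset\hat\N$ be the joint kernel of all $\xi^\mu_{(n)}$ with $n\ge0$. It is closed and $\partial$-stable, and $M\cap\hbar\hat\N=\hbar M$. By the commutator formula, $Z_{(n)}M\subset M$ for all $n$.

For $\gamma=(\nu,n)$, put $\mathsf t_\gamma=n!\,\xi^\nu_{(-n-1)}$. Suitable linear combinations $\mathsf d_\gamma$ of the $\hbar^{-1}\xi^\mu_{(n)}$ satisfy the Weyl relations with these: $[\mathsf d_\gamma,\mathsf t_{\gamma'}]=\delta_{\gamma\gamma'}$, and all other commutators vanish. The $\mathsf t_\gamma$ raise the filtration by one, and the $\mathsf d_\gamma$ lower it by at most one. For given $v$ and $m$, almost all $\mathsf d_\gamma v$ lie in $F^m$. Hence the series
\[
\Pi=\sum_I\frac{(-1)^{|I|}}{I!}\,\mathsf t^I\mathsf d^I
\]
converges on each vector and preserves $F$. It is a projection onto $M$, with $\Pi\mathsf t_\gamma=0$ and $\Pi v\equiv v$ modulo $F^1$.

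The space $F^{2m-1}$ is topologically spanned by the $\hbar^j\mathsf t^I(\V\otimes U)$ with $2j+|I|\ge2m-1$. Each of these has $I\ne0$ or $j\ge m$. Applying $\Pi$, we get $M\cap F^{2m-1}=\hbar^mM$. So $M$ is topologically free and $M/\hbar M=\V\otimes U$. Moreover $Z/\hbar^mZ$ is a vertex subalgebra of $\hat\U/F^{2m-1}$, and $M/\hbar^mM$ is a module over it.

It remains to compute the classical limits, so we work modulo $\hbar$. For $f\in\V$, write $\Pi f\equiv f+\Xi\chi$ modulo $\mathcal I^2$, where $\Xi$ is a row of differential operators. Since $\Pi f$ commutes with the $\xi^\mu$, its bracket preserves $\mathcal I$. By \eqref{dirac} this means $(D_f,0)+\Xi\Gamma=0$. The adjoint of \eqref{key} is $(-H,B^*)\Gamma=-(1,0)$. Therefore
\[
\Xi=D_f\,(-H,\,B^*).
\]
Modulo $\mathcal I$, the bracket $\{\Pi g_\lambda\Pi f\}$ equals $\{g_\lambda\Pi f\}$. By \eqref{dirac} this is the symbol of $\Xi\binom{-1}{0}D_g^*=D_fHD_g^*$. This proves (a).

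Finally let $w\in U$. The $\lambda$-actions of $\V$ and of $p-\alpha$ on $w$ vanish, and ${(J-A)_a}_\lambda w=\rho(a)w$. Since $\Pi u\equiv u-H(p-\alpha)+B^*(J-A)$, the right Leibniz rule gives ${u_i}_\lambda w=\rho(B_i(\lambda))w$ in $\V\otimes U$, where $B_i$ is the $i$-th column of $B$. Thus $Qw=\rho(c)w$. The translation operator was computed above. Every step is functorial in $U$, which proves (b).
\end{proof}

Lemma \ref{ell}, Proposition \ref{pres}, Lemma \ref{split} and Theorem \ref{quant} together give the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $H$ be a non-degenerate Hamiltonian operator with holomorphic coefficients on a connected open subset of jet space. At every point of a dense open subset, the PVA of germs defined by $H$ has a quantization. If $H$ does not depend on $x$, this also holds for the PVA of germs not depending on $x$.
\item[(b)] Let $H$ be a homogeneous Hamiltonian operator on a positively graded algebra of differential polynomials $\V$. If $H|_{u=0}$ is non-degenerate, then $\V$ has a quantization.
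\end{enumerate}
\end{theorem}

\section{The cohomology of $W$-algebras}\label{s6}

\subsection{Classical $W$-algebras}

Let $\g$ be simple, with normalized form $\kappa$. Let $e,h,f$ be an $\mathfrak{sl}_2$-triple in $\g$, possibly zero, and let $\g=\bigoplus\g_j$ be the grading by $\frac12\ad h$.

The classical $W$-algebra $\W$ is the algebra of differential polynomials in $u\in\g^e$. Coordinates along $\g^e\cap\g_j$ have weight $j+1$. Its operator $H$ is the Dirac reduction of the affine bracket to the slice $f+\g^e$ \cite{BFOFW,Di}. Explicitly, $H\theta=\partial c+[f+u,c]$, where $c$ is determined by
\begin{equation}\label{ds}
\kappa(c,\cdot)|_{\g^e}=\theta,\qquad \partial c+[f+u,c]\in\g^e.
\end{equation}

\begin{theorem}\label{wcl}
The data $\g$, $\kappa$, $T=0$, $A=f+u$, $\alpha=0$ form a presentation of $H$. Consequently $H^n_{\PV}(\W)\simeq H^n(\g)\oplus H^{n+1}(\g)$ for all $n\ge0$.
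\end{theorem}

\begin{proof}
We solve $\Gamma\binom yc=\binom\theta\eta$. The first equation determines the component of $c$ in $\g^f$ and leaves the component in $[e,\g]$ free. The map $\ad f$ induces a bijection $[e,\g]\to\g/\g^e$ of degree $-1$, while $\partial+\ad u$ does not lower degrees. So the second equation, taken modulo $\g^e$, determines the remaining component by a finite geometric series. It then determines $y$.

Thus $\Gamma$ is invertible, and for $\eta=0$ we recover \eqref{ds}. It is homogeneous if the components of $c$ along $\g_j$ have weight $j$. Now apply Theorem \ref{coh}.
\end{proof}

\subsection{The chiral complex}

We recall what we need from \cite{BDSHK19}. For $\C[\partial]$-modules $V$ and $M$, the space $C^n_{\ch}(V,M)$ consists of the sesquilinear skewsymmetric maps
\[
V^{\otimes n}\otimes\C[(z_i-z_j)^{\pm1}]\to M[\lambda_1,\dots,\lambda_n]/\langle\partial+\lambda_1+\dots+\lambda_n\rangle.
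\]
After a shift, $C_{\ch}(V,V)$ is a graded Lie superalgebra. Non-unital vertex algebra structures on $V$ are the elements $X\in C^2_{\ch}(V,V)$ with $[X,X]=0$. Such a structure, together with a module structure on $M$, defines a differential. Evaluation at the function $1$ is a morphism $\sigma$ to the Lie conformal algebra complex.

\begin{lemma}\label{hkr}
Regard $\W$ as a commutative vertex algebra, and let $M_0$ be a differential $\W$-module with zero $\lambda$-action. Let $d_0$ be the corresponding differential. Then $\sigma$ induces an isomorphism $H^n(C_{\ch}(\W,M_0),d_0)\simeq C^n_{\PV}(\W,M_0)$.
\end{lemma}

\begin{proof}
The filtration by the number of divisors $z_i=z_j$ is finite in each degree. By \cite{BDSHK20}, its associated graded is the classical PVA complex, graded by the number of edges of graphs. For an algebra of differential polynomials, the inclusion of the variational complex into the classical complex is a quasi-isomorphism (\cite{BDSHKV}; see \cite{BDSK21} for coefficients in a module). Here the variational complex has zero differential and lies in the component with no edges. So the spectral sequence degenerates, and its edge map is $\sigma$.
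\end{proof}

As a $\C[\partial]$-module, $\W$ is the direct sum of $\C$ and a free module. Hence any quantization of $\W$ is isomorphic to $\W[[\hbar]]$ as a $\C[\partial][[\hbar]]$-module. It is then given by a series $X=\sum\hbar^jX_j$, where $X_0$ is the commutative structure and $\sigma X_1=P$. Its differential is a series $d=\sum\hbar^jd_j$.

\begin{theorem}\label{unique}
Any two quantizations of $\W$ become isomorphic after a substitution $\hbar\mapsto\hbar+O(\hbar^2)$.
\end{theorem}

\begin{proof}
This is the usual obstruction argument (cf.\ \cite{BN}). Suppose that $X'\equiv X$ modulo $\hbar^n$ and $\sigma X'\equiv\sigma X$ modulo $\hbar^{n+1}$. This holds for $n=1$.

Then $X'_n-X_n$ is $d_0$-closed and killed by $\sigma$. By Lemma \ref{hkr} it equals $d_0v$ for a $\C[\partial]$-linear map $v$. Conjugating by $\exp(\pm\hbar^nv)$, we arrange that $X'=X+\hbar^{n+1}Y$.

Now $dY\equiv0$ modulo $\hbar^2$, so $\sigma Y$ modulo $\hbar$ is a cocycle of $C_{\PV}(\W)$. By Corollary \ref{ss} it equals $tP+Qv'$ for a number $t$ and an evolutionary vector field $v'$. The substitution $\hbar\mapsto\hbar+t\hbar^{n+1}$ changes $X$ by $t\hbar^{n+1}X_1$ to leading order. Since $[v',X_0]=0$, conjugation by $\exp(\pm\hbar^nv')$ changes $X$ by $\pm\hbar^{n+1}[v',X_1]$ to leading order. Together they give $\sigma X'\equiv\sigma X$ modulo $\hbar^{n+2}$. The successive changes converge.
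\end{proof}

\subsection{Quantum $W$-algebras}

Quantum Hamiltonian reduction gives a graded vertex algebra $W_\hbar$ over $\C[\hbar]$, freely generated by elements $W_i$ of the same weights $\Delta_i$ as the $u_i$. Its classical limit is $\W$, and its specialization at $\hbar=1/k$ is $W^k=W^k(\g,f)$ \cite{KW,DSK06}.

Filter $W^k$ by giving every $\partial^nW_i$ \emph{degree} $\Delta_i$. A cochain is \emph{bounded} if it raises this filtration by a bounded amount. The cohomology of the complex of bounded cochains is $H_{\ch,\mathrm b}$ \cite{BDSK21}.

\begin{theorem}\label{wcoh}
For all $k\in\C$ outside a countable set, and all $n\ge0$,
\[
H^n_{\ch,\mathrm b}(W^k,W^k)\simeq H^n(\g)\oplus H^{n+1}(\g).
\]
In particular, the dimensions for $n=0,1,2,3$ are $1,0,1,1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the spectral sequence in $\hbar$.} Consider the $\hbar$-adic (Bockstein) spectral sequence of $C_{\ch}(\W,\W)[[\hbar]]$ for a quantization of $\W$. By Lemma \ref{hkr}, $E_1=C_{\PV}(\W)$. Since $\sigma$ is a morphism of complexes, $E_2=H_{\PV}(\W)$. We show that $E_2=E_\infty$. By Theorem \ref{unique} it suffices to treat the quantization $Z$ of Theorem \ref{quant}.

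Let $U_\bullet=U(\g)\otimes\bigwedge^\bullet\g$ be the standard free resolution of the trivial module, placed in degrees $\le0$. For the PBW filtration, the leading term of $\partial+\rho(A)$ is multiplication by the non-zero element $A$ of the domain $\W\otimes S(\g)$. Hence this operator is injective on $\Theta\otimes U_j$. It also makes $\W\otimes U_j$ a free $\C[\partial]$-module, because the associated graded module is torsion free and bounded below. Lifting a basis, we identify $M(U_j)$ with $(\W\otimes U_j)[[\hbar]]$, compatibly with $\partial$.

Form the total complex of chiral cochains with values in $M(U_\bullet)$, with the differential of $U_\bullet$ multiplied by $\hbar$. Denote its spectral sequence by $E'_r$. By Lemma \ref{hkr} and Theorem \ref{quant}(b),
\[
E'_2=H(\Theta'/\partial\Theta'),\qquad \Theta'=\operatorname{Tot}(\Theta\otimes U_\bullet).
\]
The augmentation $\Theta'\to\Theta$ is a quasi-isomorphism commuting with $\partial$. So $H(\Theta')=H(\g)$, and $\partial$ acts on it by zero. We obtain exact sequences
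\[
0\to H^m(\g)\to (E'_2)^m\to H^{m+1}(\g)\to0.
\]
Thus $(E'_2)^{-1}$ and $(E'_2)^0$ are spanned by single classes $\zeta_{-1}$ and $\zeta_0$, both corresponding to $1\in H^0(\g)$. Also $(E'_2)^1=0$.

It follows that all higher differentials kill $\zeta_0$. They also kill $\zeta_{-1}$. Indeed, suppose that the $r$-th differential sends $\zeta_{-1}$ to $t\zeta_0$. Applying the augmentation shows that $t\tint1$ is a boundary in $E_r$. Since $E_r$ vanishes in negative degrees and $\tint1\ne0$, we get $t=0$.

Every class $\varphi\in H^n(\g)=\operatorname{Ext}^n_\g(\C,\C)$ is represented by a chain map $U_\bullet\to\C[n]$. The induced map $\Theta'\to\Theta[n]$ sends the class $1$ to $\pm\varphi$. By naturality of the long exact sequence of \eqref{ses}, the images of $\zeta_0$ and $\zeta_{-1}$ under all these maps span $H_{\PV}(\W)=E_2$. The functor $M$ lifts each of these maps to a morphism of spectral sequences. So all higher differentials vanish on $E_2$.

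\emph{Step 2: specialization.} Grade $\W$ by $\deg u_i^{(n)}=\Delta_i$. For $n\ge0$, the element $W_{i(n)}W_j$ is a combination of normally ordered monomials of degree at most $\Delta_i+\Delta_j-1$, with coefficients in $\C[\hbar]$. Give $\hbar$ a rational degree $\epsilon>0$ so small that the total degree of these elements is still less than $\Delta_i+\Delta_j$. As in \cite{Li}, all products in $W_\hbar$ then respect the filtration by total degree, and the associated graded algebra is $\W[\hbar]$.

Choose a $\C[\partial]$-basis of the augmentation ideal of $\W$, homogeneous for both degree and weight. Lift it to normally ordered polynomials. This gives a filtered isomorphism $\W[\hbar]\simeq W_\hbar$ commuting with $\partial$. Under it, $X_j$ lowers degrees by at least $j\epsilon$.

A bounded cochain is a sum $\sum_{q\le q_0}Y_q$, where $Y_q$ is homogeneous of degree $q$. The differential $d_0$ preserves $q$. For each $q$, use Lemma \ref{hkr} to choose a contraction $(\mathsf i,\mathsf p,\mathsf h)$ of the cochains of degree $q$ onto the degree $q$ part of $C_{\PV}(\W)$. The direct sum of the weight components is a quasi-isomorphic subcomplex, so we can make the contraction preserve each weight component. Extend it termwise to bounded cochains.

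Put $d'=\sum_{j\ge1}\hbar^jd_j$. Since $d_j$ lowers degrees by at least $j\epsilon$, the homological perturbation lemma applies both for formal $\hbar$ and for every $\hbar\in\C$. In both cases it gives the same differential
\[
D(\hbar)=\sum_{m\ge0}\mathsf p\,d'(\mathsf h\,d')^m\,\mathsf i
\]
on $C_{\PV}(\W)$. The degrees in $C^n_{\PV}(\W)$ are bounded below by $-n\max\Delta_i$. So $D(\hbar)$ is polynomial in $\hbar$ on each vector.

At $\hbar=1/k$ this complex computes $H_{\ch,\mathrm b}(W^k,W^k)$. For formal $\hbar$ its spectral sequence is that of Step 1, because bounded and arbitrary cochains give the same $E_1$.

Each weight component of $C^n_{\PV}(\W)$ is finite-dimensional. By the Smith normal form, the dimension of its cohomology over $\C(\hbar)$ is that of the corresponding part of $E_\infty=E_2$. The same dimension occurs for all but finitely many $\hbar\in\C$. There are countably many components, and Theorem \ref{wcl} finishes the proof.
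\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_2$ and $f\ne0$, the theorem gives dimension $1$ in degrees $0,2,3$ and $0$ otherwise. This agrees with the computation for the Virasoro vertex algebra in \cite{BDSK21}. In general the answer does not depend on $f$. If $m_1,\dots,m_s$ are the exponents of $\g$, its Poincar\'e polynomial is
\[
(1+t^{-1})\prod_{i=1}^s(1+t^{2m_i+1})-t^{-1}.
\]
\end{example}

\begin{thebibliography}{BDSHK20}
\small
\bibitem[BDSHK19]{BDSHK19} B. Bakalov, A. De Sole, R. Heluani, V. Kac, \emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology}, Jpn. J. Math. 14 (2019).
\bibitem[BDSHK20]{BDSHK20} B. Bakalov, A. De Sole, R. Heluani, V. Kac, \emph{Chiral versus classical operad}, Int. Math. Res. Not. (2020), 6463--6488.
\bibitem[BDSHKV]{BDSHKV} B. Bakalov, A. De Sole, R. Heluani, V. Kac, V. Vignoli, \emph{Classical and variational Poisson cohomology}, Jpn. J. Math. 16 (2021).
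\bibitem[BDSK20]{BDSK20} B. Bakalov, A. De Sole, V. Kac, \emph{Computation of cohomology of Lie conformal and Poisson vertex algebras}, Selecta Math. 26 (2020).
\bibitem[BDSK21]{BDSK21} B. Bakalov, A. De Sole, V. Kac, \emph{Computation of cohomology of vertex algebras}, Jpn. J. Math. 16 (2021).
\bibitem[BFOFW]{BFOFW} J. Balog, L. Feh\'er, L. O'Raifeartaigh, P. Forg\'acs, A. Wipf, \emph{Toda theory and $W$-algebra from a gauged WZNW point of view}, Ann. Physics 203 (1990).
\bibitem[BDSK09]{BDSK09} A. Barakat, A. De Sole, V. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. 4 (2009).
\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Chiral algebras}, AMS, 2004.
\bibitem[BN]{BN} D. Butson, S. Nair, \emph{On the deformation theory of chiral quantizations}, arXiv:2606.27341.
\bibitem[CC]{CC} G. Carlet, M. Casati, \emph{On the structure of homogeneous local Poisson brackets}, arXiv:2505.01138.
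\bibitem[CMR]{CMR} A. Cattaneo, P. Mnev, N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Comm. Math. Phys. 332 (2014).
\bibitem[DMS]{DMS} L. Degiovanni, F. Magri, V. Sciacca, \emph{On deformation of Poisson manifolds of hydrodynamic type}, Comm. Math. Phys. 253 (2005).
\bibitem[DHK]{DHK} A. De Sole, P. Hekmati, V. Kac, \emph{Calculus structure on the Lie conformal algebra complex and the variational complex}, J. Math. Phys. 52 (2011).
\bibitem[DSK06]{DSK06} A. De Sole, V. Kac, \emph{Finite vs affine $W$-algebras}, Jpn. J. Math. 1 (2006).
\bibitem[DSK09]{DSK09} A. De Sole, V. Kac, \emph{Lie conformal algebra cohomology and the variational complex}, Comm. Math. Phys. 292 (2009).
\bibitem[DSK13]{DSK13} A. De Sole, V. Kac, \emph{The variational Poisson cohomology}, Jpn. J. Math. 8 (2013).
\bibitem[DSLV]{DSLV} A. De Sole, J. Liu, D. Valeri, \emph{Cohomology of Lie conformal algebroids}, arXiv:2511.13620.
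\bibitem[Di]{Di} Y. Dinar, \emph{$W$-algebras and the equivalence of bihamiltonian, Drinfeld--Sokolov and Dirac reductions}, J. Geom. Phys. 84 (2014).
\bibitem[Dj]{Dj} D. \v Z. Djokovi\'c, \emph{Hermitian matrices over polynomial rings}, J. Algebra 43 (1976).
\bibitem[Ge]{Ge} E. Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. 111 (2002).
\bibitem[GS]{GS} P. Goddard, A. Schwimmer, \emph{Factoring out free fermions and superconformal algebras}, Phys. Lett. B 214 (1988).
\bibitem[GMS]{GMS} V. Gorbounov, F. Malikov, V. Schechtman, \emph{Gerbes of chiral differential operators}, Math. Res. Lett. 7 (2000).
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
\bibitem[K]{K} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., AMS, 1998.
\bibitem[KW]{KW} V. Kac, M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004).
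\bibitem[KQ]{KQ} V. Kovalchuk, F. Qi, \emph{First-order deformations of freely generated vertex algebras}, preprint, 2024.
\bibitem[Li]{Li} H. Li, \emph{Vertex algebras and vertex Poisson algebras}, Commun. Contemp. Math. 6 (2004).
\bibitem[Lo]{Lo} I. Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Ma]{Ma} K. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, Cambridge Univ. Press, 2005.
\bibitem[MSV]{MSV} F. Malikov, V. Schechtman, A. Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999).
\bibitem[MN]{MN} A. Maltsev, S. Novikov, \emph{On the local systems Hamiltonian in the weakly non-local Poisson brackets}, Physica D 156 (2001).
\bibitem[T]{T} D. Tamarkin, \emph{Deformations of chiral algebras}, Proceedings of the ICM, Beijing, 2002.
\end{thebibliography}

\end{document}
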